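\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the classification of\\ stationary isothermic surfaces in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^3$ be a domain with unbounded connected boundary, and let heat flow from the characteristic function of its complement. Magnanini, Peralta-Salas and Sakaguchi proved that a stationary isothermic surface inside $\Omega$ can exist only when $\partial\Omega$ is a plane or a circular cylinder, and they proved the same for uniformly dense domains. Their argument rests on the global classification of embedded minimal and constant mean curvature surfaces. We give an elementary proof under the same hypotheses. Two terms of a Laplace expansion provide two relations between the principal curvatures, and the equations of Gauss and Codazzi show that these relations force the curvatures to be constant on any small piece of the surface.
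\end{abstract}

\section{Introduction}

Let $\Omega$ be a domain in $\R^3$, put $E=\R^3\setminus\Omega$, and let $u$ be the bounded solution of
\begin{equation}\label{cauchy}
\partial_tu=\Delta u\ \text{ in }\ \R^3\times(0,+\infty),\qquad u(\cdot,0)=\mathcal X_E,
\end{equation}
where $\mathcal X_E$ is the characteristic function of $E$. A set $\Gamma$ on which $u$ depends on $t$ alone is a \emph{stationary isothermic surface}. Magnanini, Prajapat and Sakaguchi \cite{MPrS} related this notion to a purely geometric one: $\Omega$ is \emph{uniformly dense} in $\Gamma$ if, for some $r_0\in(\dist(\Gamma,\partial\Omega),+\infty]$, the volume $|\Omega\cap B(x,r)|$ is independent of $x\in\Gamma$ whenever $0<r<r_0$. Here $B(x,r)$ is the open ball with center $x$ and radius $r$.

We are concerned with the case $\Gamma\subset\Omega$. When $\partial\Omega$ is bounded and connected, it was shown to be a sphere in \cite{MPrS,MS13}, by means of Alexandrov's theorem. The unbounded case was settled by Magnanini, Peralta-Salas and Sakaguchi \cite{MPeS}. They find a parallel surface of constant mean curvature whose Gauss curvature is a transnormal function, and they determine its topology by a theorem of Miyaoka \cite{Mi}. The theorems of Meeks \cite{Me}, Korevaar, Kusner and Solomon \cite{KKS}, Schoen \cite{Sc}, Collin \cite{Co}, and Meeks and Rosenberg \cite{MR} then leave unduloids, catenoids and helicoids to be excluded. This last step is done in two ways in \cite{MPeS}, and both proofs need the global theory. We know of no other proof; later work such as \cite{Sa,BMM} deals with different initial or boundary data.

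The purpose of this paper is to prove the following statements without any of that theory. For unbounded $\partial\Omega$ they are Theorem 1.1 and Corollary 1.2 of \cite{MPeS}. The bounded case requires no extra work, so we include it.

\begin{theorem}\label{main}
Let $\Omega$ and $D$ be domains in $\R^3$ with $\overline D\subset\Omega$, and let $\Gamma$ be a connected component of $\partial D$. Assume that
\begin{itemize}
\item[\rm(a)] $\partial\Omega$ is non-empty and connected, and $\partial\Omega=\partial(\R^3\setminus\overline\Omega)$;
\item[\rm(b)] $\dist(\Gamma,\partial\Omega)=\dist(\partial D,\partial\Omega)$;
\item[\rm(c)] $D$ satisfies the interior cone condition on $\Gamma$: each point of $\Gamma$ is the vertex of a finite open circular cone contained in $\overline D$.
\end{itemize}
If $\Omega$ is uniformly dense in $\Gamma$, then $\Gamma$ and $\partial\Omega$ are parallel planes, co-axial circular cylinders or concentric spheres. In particular, only the first two cases occur when $\partial\Omega$ is unbounded.
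\end{theorem}

\begin{corollary}\label{cor}
The same conclusion holds if, instead of uniform density, we assume that $\Gamma$ is a stationary isothermic surface of the solution of \eqref{cauchy}.
\end{corollary}

The plan of extracting two curvature relations from two terms of an expansion is that of \cite{MPeS}, and the relations themselves (Proposition \ref{relations}) are equivalent to the ones found there. We obtain them from a few Gaussian moments, in place of the Puiseux series and the appendix of trigonometric integrals used in \cite{MPeS}. The main new point is that they are already rigid \emph{locally} (Proposition \ref{rigid}). Away from umbilics, in suitable coordinates, they become a system
\[
\Delta\theta=f(\theta),\qquad|\nabla\theta|^2=g(\theta)
\]
in the flat plane, with explicit entire functions $f$ and $g$. If such a system has a non-constant solution, then $g'=f$ or $g'=2f$ at every zero of $g$. In our case $g(0)=0$ and $g'(0)=\frac34f(0)\neq0$. Since the argument is local, we only need $\partial\Omega$ to be smooth on a suitable open set, and we need no analyticity of the surfaces.

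Section \ref{sec2} contains the regularity, Section \ref{sec3} the expansion, and Section \ref{sec4} the classification. Besides calculus and the basic local theory of surfaces, we use two classical facts.
\begin{itemize}
\item[(F1)] A domain in $\R^3$ with connected complement has connected boundary. (This is a form of the unicoherence of $\R^3$; see \cite{CKL} for a short proof.)
\item[(F2)] A connected surface in $\R^3$ with constant principal curvatures is an open subset of a plane, a sphere or a circular cylinder (see, for instance, \cite{MoR}).
\end{itemize}

\section{Regularity of $\Gamma$ and of part of $\partial\Omega$}\label{sec2}

From now on we assume the hypotheses of Theorem \ref{main}. The principal curvatures of a surface with respect to a unit normal $n$ are the eigenvalues of $-dn$.

Let $R=\dist(\Gamma,\partial\Omega)$. By (a), for $x\in\Omega$ we have $|E\cap B(x,r)|>0$ if and only if $r>\dist(x,\partial\Omega)$. If $R<r<r_0$, this holds for some $x\in\Gamma$, and hence for all. So every point of $\Gamma$ is at distance $R$ from $\partial\Omega$. In particular $R>0$, and after a dilation we may assume that $R=1$. A segment from $\overline D$ to $E$ meets both $\partial D$ and $\partial\Omega$, so (b) gives
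\begin{equation}\label{far}
\dist(\overline D,E)=1.
\end{equation}
We use uniform density in the following form: for every bounded Borel function $\psi$ with compact support in $[0,r_0)$,
\begin{equation}\label{radial}
\int_E\psi(|z-x|)\,dz\quad\text{is independent of }x\in\Gamma.
\end{equation}

The first paragraph of the next proof follows \cite[Theorem 2.5]{MPrS} and \cite[Lemma 2.1]{MPeS}.

\begin{lemma}\label{regular}
The set $\Gamma$ is a smooth embedded surface. It has a smooth unit normal $n$ such that, if $\lambda_1,\lambda_2$ are the corresponding principal curvatures and $\xi(x)=x+n(x)$, the following hold.
\begin{itemize}
\item[\rm(1)] For $x\in\Gamma$, the only point of $E$ nearest to $x$ is $\xi(x)$. Moreover, $\partial\Omega=\xi(\Gamma)$.
\item[\rm(2)] The open set $\Gamma_0=\{x\in\Gamma:\lambda_1(x)<1,\ \lambda_2(x)<1\}$ is not empty.
\item[\rm(3)] There is an open dense subset $\Gamma_1$ of $\Gamma_0$ with this property: each $x\in\Gamma_1$ has a neighborhood which $\xi$ maps diffeomorphically onto a smooth surface $\Sigma$ with normal $n$, and near $\xi(x)$ the set $E$ consists of $\Sigma$ and the side of $\Sigma$ to which $n$ points.
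\end{itemize}
\end{lemma}

\begin{proof}
Fix $x\in\Gamma$, and let $\omega_0$ be the direction of the axis of a cone as in (c). If $y\in E$ and $|y-x|=1$, then $B(y,1)$ misses the cone by \eqref{far}. Thus $(y-x)\cdot\omega\le0$ for all $\omega$ near $\omega_0$, and so $(y-x)\cdot\omega_0<0$. By compactness, there is $r\in(1,r_0)$ such that $(z-x)\cdot\omega_0<0$ for all $z\in E\cap B(x,r)$. This set has positive volume, so
\begin{equation}\label{mass}
\int_{E\cap B(x,r)}(z-x)\,dz\ne0.
\end{equation}
Take $\eta\in C^\infty(\R)$ with $|\eta'|\le1$, $\eta=0$ on $[r^2,\infty)$, and $\eta'=1$ on $[0,s]$, where $s<r^2$. The smooth function $F(x')=\int_E\eta(|z-x'|^2)\,dz$ is constant on $\Gamma$ by \eqref{radial}, and $\nabla F(x)\neq0$ by \eqref{mass} if $s$ is close to $r^2$. Hence $x$ has an open neighborhood $V$, diffeomorphic to a ball, in which $L=V\cap\{F=F(x)\}$ corresponds to an equatorial disc; and $\Gamma\cap V\subset L$.

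The union of the balls $B(y,1)$, $y\in\partial\Omega$, is connected and misses $\overline D$. Let $U$ be the component of $\R^3\setminus\overline D$ containing it, so that $\Gamma\subset\partial U\subset\partial D$. The set $\R^3\setminus U$ is connected, because it is the union of $\overline D$ and the closures of the other components, each of which meets $\overline D$. By (F1), $\partial U$ is connected, and therefore $\partial U=\Gamma$. Now $V\setminus\Gamma$ meets both $U$ and $D$ but not $\partial U$, so it is disconnected. This forces $\Gamma\cap V=L$, with $U$ on exactly one side of $L$. Thus $\Gamma$ is a smooth embedded surface. We let $n$ point into $U$. Comparing $\Gamma$ with a tangent sphere, we see that
\begin{equation}\label{touch}
B(z,t)\subset U,\ \ x\in\Gamma\cap\partial B(z,t)\quad\Longrightarrow\quad z=x+t\,n(x),\ \ \lambda_j(x)\le1/t.
\end{equation}

(1) A point of $E$ nearest to $x$ lies on $\partial\Omega$, so it is the center of a unit ball in $U$. By \eqref{touch} it is $\xi(x)$. Next, put $\delta(z)=\dist(z,\R^3\setminus U)$ and $W=\{\delta<1\}$. Then $W$ is a domain, since $\R^3\setminus U$ is connected, and by \eqref{touch}
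\[
\partial W\subset\{\delta=1\}\subset\xi(\Gamma)\subset\partial\Omega\subset\{\delta\ge1\}.
\]
The domains $W$ and $\Omega$ both contain $\Gamma$, and neither meets the boundary of the other. So they coincide:
\begin{equation}\label{omega}
\Omega=\{\delta<1\},\qquad\partial\Omega=\{\delta=1\}=\xi(\Gamma).
\end{equation}

(2) By (a) and \eqref{omega} there is a point $z$ with $\delta(z)>1$. Apply \eqref{touch} to $B(z,\delta(z))$.

(3) For $x\in\Gamma_0$, the map $\Phi(x',t)=x'+t\,n(x')$ is a diffeomorphism near $(x,1)\in\Gamma\times\R$. Since $\Gamma$ is closed, the set
\[
\Gamma_1=\{x\in\Gamma_0:\Phi(x,2)\notin\Gamma\}
\]
is open. If a non-empty open set $O\subset\Gamma_0$ missed $\Gamma_1$, then $\delta\le1$ on $\Phi(O\times(0,2))$. A neighborhood of a point of $\partial\Omega$ would then lie in $\overline\Omega$, contrary to (a). So $\Gamma_1$ is dense in $\Gamma_0$.

Let $x\in\Gamma_1$. The image under $\xi$ of a small neighborhood of $x$ is a smooth surface $\Sigma\subset\partial\Omega$ with normal $n$. If $x'\in\Gamma$ and $|x'-\xi(x)|=1$, then $B(x',1)$ misses $\Sigma$ and is therefore tangent to it at $\xi(x)$. Hence $x'=\xi(x)\pm n(x)$, and so $x'=x$ by the definition of $\Gamma_1$. It follows that, if $z$ is close to $\xi(x)$, any point $x'\in\Gamma$ nearest to $z$ is close to $x$; also $z=\Phi(x',\delta(z))$ by \eqref{touch}. As $\Phi$ is injective near $(x,1)$, we get $\delta(\Phi(x',t))=t$ there. Now (3) follows from \eqref{omega}.
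\end{proof}

\section{An asymptotic expansion by Laplace's method}\label{sec3}

Let $O\subset\Gamma_1$ be a connected open neighborhood as in Lemma \ref{regular}(3), and let $\Sigma=\xi(O)$. The principal curvatures of $\Sigma$ with respect to $n$ are $\kappa_j=\lambda_j/(1-\lambda_j)$. We set
\begin{equation}\label{sigma}
\sigma_j=1+\kappa_j=\frac1{1-\lambda_j}>0,\qquad S=\sigma_1+\sigma_2,
\end{equation}
so that $\lambda_j=\kappa_j/\sigma_j$. Away from umbilics, $e_j$ denotes differentiation along a unit principal vector of $\Sigma$ belonging to $\kappa_j$.

\begin{proposition}\label{relations}
There are constants $c>0$ and $\beta\in\R$ such that
\begin{equation}\label{first}
\sigma_1\sigma_2=c\quad\text{on }\Sigma
\end{equation}
and, at the non-umbilical points of $\Sigma$,
\begin{equation}\label{second}
4\left[\frac{(e_1\sigma_1)^2}{\sigma_1^3}+\frac{(e_2\sigma_2)^2}{\sigma_2^3}\right]=\frac3c\,S^2-12S+\beta.
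\end{equation}
\end{proposition}

The proof is based on the truncated heat integral
\[
J(x,\eps)=\int_{E\cap B(x,r)}\exp\Bigl(-\frac{|z-x|^2-1}{2\eps^2}\Bigr)\,dz,
\]
where $r\in(1,r_0)$ is fixed. Given $x\in O$, choose Cartesian coordinates $z=(z',z_3)$ with origin at $x$, with the $z_3$-axis along $n(x)$, and with the other axes in principal directions. Near $\xi(x)=(0,0,1)$ we have $E=\{z_3\ge1+\varphi(z')\}$, where $\varphi$ is smooth and has the Taylor expansion
\[
\varphi=P_2+P_3+P_4+O(|z'|^5),\qquad P_2(z')=\tfrac12(\kappa_1z_1^2+\kappa_2z_2^2),
\]
each $P_k$ being homogeneous of degree $k$. We write $\langle\cdot\rangle$ for the mean with respect to the probability measure
\[
\frac{\sqrt{\sigma_1\sigma_2}}{2\pi}\,e^{-\frac12(\sigma_1y_1^2+\sigma_2y_2^2)-\tau}\,dy\,d\tau\qquad(y\in\R^2,\ \tau>0).
\]

\begin{lemma}\label{laplace}
For each $x\in O$, as $\eps\downarrow0$,
\[
J(x,\eps)=\frac{2\pi\eps^4}{\sqrt{\sigma_1\sigma_2}}\,\bigl[1+b\,\eps^2+o(\eps^2)\bigr],
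\]
where $b=\bigl\langle\tfrac12P_3(y)^2-P_4(y)-\tfrac12(P_2(y)+\tau)^2\bigr\rangle$.
\end{lemma}

\begin{proof}
By Lemma \ref{regular}(1), we make an exponentially small error if we integrate only over $\{|z'|<a,\ 0\le z_3-1-\varphi(z')<a\}$, with $a>0$ small and fixed. There we substitute
\[
z'=\eps y,\qquad z_3=1+\eps^2h,\qquad h=\eps^{-2}\varphi(\eps y)+\tau.
\]
Then $dz=\eps^4\,dy\,d\tau$ and
\[
\frac{|z|^2-1}{2\eps^2}=\frac{|y|^2}2+h+\frac{\eps^2}2h^2.
\]
For small $a$ this is at least $\frac14(\sigma_1y_1^2+\sigma_2y_2^2)+\tau$, so the region $|y|+\tau>(\log\eps)^2$ contributes less than any power of $\eps$. On the remaining region it equals
\[
\tfrac12(\sigma_1y_1^2+\sigma_2y_2^2)+\tau+\eps P_3+\eps^2\bigl[P_4+\tfrac12(P_2+\tau)^2\bigr]+O(\eps^{5/2}),
\]
uniformly. Expand the exponential and integrate. The term of order $\eps$ disappears because $P_3$ is odd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{relations}]
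By \eqref{radial}, $J(x,\eps)$ does not depend on $x$. Lemma \ref{laplace} therefore gives \eqref{first} and shows that $b$ is constant. It remains to compute $b$. Subscripts on $\varphi$ denote derivatives, all sums run over $\{1,2\}$, and at $z'=0$ we set
\[
T=\sum_{i,j,k}\frac{\varphi_{ijk}^2}{\sigma_i\sigma_j\sigma_k},\qquad
Q=\sum_{i,k}\frac{\varphi_{iikk}}{\sigma_i\sigma_k},\qquad
m=\lambda_1+\lambda_2,\qquad\Lambda=\lambda_1^2+\lambda_2^2.
\]

We first differentiate \eqref{first}. The graph of $\varphi$ has metric $G=I+\nabla\varphi\otimes\nabla\varphi$ and shape operator $w^{-1}G^{-1}\nabla^2\varphi$, where $w^2=\det G=1+|\nabla\varphi|^2$. So \eqref{first} reads
\begin{equation}\label{logdet}
\log\det M=\log c+\log w^2,\qquad M=G+w^{-1}\nabla^2\varphi.
\end{equation}
At the origin, $M=\operatorname{diag}(\sigma_1,\sigma_2)$, $\nabla w=0$, $\partial_k^2w=\kappa_k^2$, and
\[
\partial_kM_{ij}=\varphi_{ijk},\qquad\partial_k^2M_{ii}=\varphi_{iikk}+2\varphi_{ik}^2-\kappa_i\kappa_k^2.
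\]
The first and second derivatives of $\log\det M$ in $z_k$ are $\tr(M^{-1}\partial_kM)$ and $\tr(M^{-1}\partial_k^2M)-\tr[(M^{-1}\partial_kM)^2]$. Hence \eqref{logdet} gives, for $k=1,2$,
\begin{gather}
\sum_i\frac{\varphi_{iik}}{\sigma_i}=0,\label{trace}\\
\sum_i\frac{\varphi_{iikk}}{\sigma_i}+\frac{2\kappa_k^2}{\sigma_k}-m\kappa_k^2-\sum_{i,j}\frac{\varphi_{ijk}^2}{\sigma_i\sigma_j}=2\kappa_k^2.\notag
\end{gather}
Divide the last equation by $\sigma_k$ and sum over $k$. Since $\kappa_k^2/\sigma_k=\kappa_k-\lambda_k$, we obtain
\begin{equation}\label{Q}
Q+2\Lambda=T+(m+2)(S-2-m).
\end{equation}

Next we compute the means. The variables $y_1,y_2,\tau$ are independent, $y_j$ is a centered Gaussian of variance $1/\sigma_j$, and $\langle\tau\rangle=1$, $\langle\tau^2\rangle=2$. The mean of a product of the $y_j$ is the sum over all pairings of the products of covariances. Together with \eqref{trace}, this yields
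\begin{gather*}
\langle P_3^2\rangle=\frac1{36}\biggl[6T+9\sum_k\frac1{\sigma_k}\Bigl(\sum_i\frac{\varphi_{iik}}{\sigma_i}\Bigr)^2\biggr]=\frac T6,\qquad\langle P_4\rangle=\frac Q8,\\
\langle(P_2+\tau)^2\rangle=\frac{m^2+2\Lambda}4+m+2.
\end{gather*}
Therefore, by \eqref{Q},
\[
8b=\tfrac23T-(Q+2\Lambda)-(m+2)^2-4=-\tfrac13T-(m+2)S-4.
\]
By \eqref{sigma} and \eqref{first} we have $m+2=4-S/c$. Thus $T$ equals the right-hand side of \eqref{second}, with $\beta=-12-24b$.

Finally, \eqref{trace} gives $T=4(\varphi_{111}^2/\sigma_1^3+\varphi_{222}^2/\sigma_2^3)$. The shape operator is $\nabla^2\varphi+O(|z'|^2)$, so when its eigenvalues at the origin are simple we have $e_j\sigma_j=e_j\kappa_j=\pm\varphi_{jjj}$. Hence $T$ is also the left-hand side of \eqref{second}.
\end{proof}

\section{Local rigidity and the classification}\label{sec4}

The next proposition takes the place of the global theory used in \cite{MPeS}. Its proof uses only \eqref{first} and \eqref{second}.

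\begin{proposition}\label{rigid}
The function $S$ is constant on $\Sigma$.
\end{proposition}

We need the classical compatibility condition for isoparametric functions in the plane. It was already noticed in \cite[Remark 4.1]{MPeS} that an isoparametric function arises in this problem.

\begin{lemma}\label{plane}
Let $f$ and $g$ be real analytic on $\R$. Suppose that a smooth function $\theta$ on an open subset of $\R^2$ satisfies $\Delta\theta=f(\theta)$ and $|\nabla\theta|^2=g(\theta)$, and that $\nabla\theta\not\equiv0$. Then
\begin{equation}\label{compat}
g\,(g''-2f')=(2f-g')(f-g')\quad\text{on all of }\R.
\end{equation}
\end{lemma}

\begin{proof}
We work on a disc where $\nabla\theta\ne0$. Differentiating the second equation gives $\nabla^2\theta\,\nabla\theta=\frac12g'\,\nabla\theta$, so the eigenvalues of $\nabla^2\theta$ are $\frac12g'$ and $f-\frac12g'$. Bochner's identity $\frac12\Delta|\nabla\theta|^2=|\nabla^2\theta|^2+\nabla\theta\cdot\nabla\Delta\theta$ becomes
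\[
\tfrac12(gg''+fg')=\tfrac14(g')^2+\bigl(f-\tfrac12g'\bigr)^2+gf',
\]
which is \eqref{compat}. It holds on an interval of values of $\theta$, and hence on $\R$ by analyticity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Put $q=\sqrt c$. The function $S$ is smooth, and $S\ge2q$ with equality at umbilics; so $dS=0$ at those points. Near any other point we may assume that $\sigma_1>\sigma_2$ and, by \eqref{first}, write
\[
\sigma_1=q\coth\theta,\qquad\sigma_2=q\tanh\theta
\]
with a smooth function $\theta>0$. If $p=\sinh\theta\cosh\theta$, then
\[
\sigma_1-\sigma_2=\frac qp,\qquad S=\frac{q\cosh2\theta}p.
\]

We recall the classical reduction of a linear Weingarten surface to an equation of sinh-Gordon type (compare \cite{GM}). Take curvature line coordinates $(v_1,v_2)$ on a rectangle, with metric $A_1^2\,dv_1^2+A_2^2\,dv_2^2$, and let $\partial_j$, $\nabla$, $\Delta$ be the flat operators in these coordinates. The Codazzi equations
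\[
\partial_2\kappa_1=(\kappa_2-\kappa_1)\,\partial_2\log A_1,\qquad
\partial_1\kappa_2=(\kappa_1-\kappa_2)\,\partial_1\log A_2
\]
say that $\partial_2(A_1/\sinh\theta)=\partial_1(A_2/\cosh\theta)=0$. After reparametrizing $v_1$ and $v_2$ separately, we have $A_1=\sinh\theta$ and $A_2=\cosh\theta$. The Gauss equation
\[
-\kappa_1\kappa_2A_1A_2=\partial_1\Bigl(\frac{\partial_1A_2}{A_1}\Bigr)+\partial_2\Bigl(\frac{\partial_2A_1}{A_2}\Bigr)
\]
then becomes
\[
\Delta\theta=f(\theta),\qquad f(\theta)=(q\cosh\theta-\sinh\theta)(\cosh\theta-q\sinh\theta).
\]

Since $e_j=\pm A_j^{-1}\partial_j$, we have $(e_j\sigma_j)^2/\sigma_j^3=(\partial_j\theta)^2/(qp^3)$ for both $j=1$ and $j=2$. So \eqref{second} becomes
\[
|\nabla\theta|^2=g(\theta),\qquad g(\theta)=\frac q4\bigl(3p\cosh^22\theta-12\,q\,p^2\cosh2\theta+\beta p^3\bigr).
\]
These formulas define $f$ and $g$ as analytic functions on $\R$, and
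\[
f(0)=q,\qquad g(0)=0,\qquad g'(0)=\tfrac34q.
\]
At $0$ the left-hand side of \eqref{compat} vanishes, while the right-hand side is $\frac54q\cdot\frac14q\neq0$. By Lemma \ref{plane}, $\nabla\theta\equiv0$. Thus $dS=0$ at every point of the connected surface $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{sigma}, \eqref{first} and Proposition \ref{rigid}, the smooth functions $\lambda_1+\lambda_2$ and $\lambda_1\lambda_2$ on $\Gamma$ are locally constant on $\Gamma_1$. Since $\Gamma_1$ is dense in $\Gamma_0$, their differentials vanish on $\Gamma_0$. On a component of the non-empty open set $\Gamma_0$, the principal curvatures are therefore constants smaller than $1$. By continuity this component is also closed in $\Gamma$, so it is all of $\Gamma$.

As $\Gamma$ is closed in $\R^3$, (F2) shows that it is a whole plane, circular cylinder or sphere. Since $\lambda_j<1$, the set $\partial\Omega=\xi(\Gamma)$ is respectively a parallel plane, a co-axial circular cylinder or a concentric sphere.
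\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We argue as in \cite[Theorem 1.1]{MPrS}. The function
\[
(4\pi t)^{3/2}u(x,t)=\int_Ee^{-|z-x|^2/(4t)}\,dz
\]
is the Laplace transform, evaluated at $1/(4t)$, of the image of Lebesgue measure on $E$ under $z\mapsto|z-x|^2$. If it is independent of $x\in\Gamma$, then so is that measure, by uniqueness of the Laplace transform. Hence $\Omega$ is uniformly dense in $\Gamma$ with $r_0=\infty$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Assumption (c) was used only to obtain \eqref{mass} for some $r<r_0$. The proof therefore also covers the variant stated in \cite{MPeS}, in which (c) is replaced by the requirement that each $x\in\Gamma$ differ from the center of mass of $E\cap B(x,r)$ for some $r<r_0$.
\end{remark}

\end{document}
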